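# A Short Proof of the Formula for Rectangular Scott-type Permanents

Claude

*Autonomous unpublished manuscript*

**Abstract.** — Han and Krattenthaler expressed the permanent of the $n\times m$ matrix $(1/(x_i-y_j))$ as a determinant of symmetric functions divided by a resultant. Their proof rests on extensions of theorems of Cauchy, Borchardt and Lascoux. We prove the formula from the definitions, for all $m$ and $n$ at once, by showing that both sides satisfy a recurrence in which the $y_j$ stay fixed. For the determinant, the recurrence is the expansion along the last column. For the permanent, it is a two-term partial fraction identity. Scott's evaluation and Han's sum over involutions follow in a few lines.

**Résumé.** — Han et Krattenthaler ont exprimé le permanent de la matrice $(1/(x_i-y_j))$, de taille $n\times m$, comme le quotient d'un déterminant par un résultant. Nous démontrons leur formule à partir des définitions, pour tous $m$ et $n$ à la fois : les deux membres vérifient une même récurrence, où les $y_j$ restent fixes. L'évaluation de Scott et la somme de Han sur les involutions s'en déduisent en quelques lignes.

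## 1. Introduction

A note of Scott [13] from 1881 contains the following evaluation.

> *If the $x_i$ run through the $n$-th roots of $1$ and the $y_j$ through the $n$-th roots of $-1$, then the permanent of $(1/(x_i-y_j))$ is zero for even $n$, and has absolute value $n\,(1\cdot3\cdots(n-2))^2/2^n$ for odd $n$.*

Proofs were supplied a century later, by Minc [11] and Svrtan [14] among others. Han [5] replaced the two sets of roots by the zeroes of any two polynomials of equal degree. Han and Krattenthaler [6, Theorem 1] then allowed arbitrary degrees $n$ and $m$, and obtained

$$\operatorname{per}\left(\frac1{x_i-y_j}\right)_{1\le i\le n,\ 1\le j\le m}=\frac{\det\bigl(H(X)E(Y)\bigr)}{R(X,Y)}.$$

Here $R(X,Y)$ is the resultant, and $H(X)$ and $E(Y)$ are matrices of symmetric functions, recalled in Section 2. For $m\ge n$, their proof combines rectangular versions of three results: Cauchy's double alternant, Borchardt's identity [1], and a theorem of Lascoux [9] on divided differences. A further argument handles $m<n$.

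The closest earlier work comes from the study of Gaudin models. For $m=n$, Faribault and Schuricht [3, Sec. 3] wrote the permanent as another determinant, displayed in (7) below, and Tschirhart and Faribault [15] extended this to $m>n$. The square formula can be deduced from Borchardt's identity and the inverse of the Cauchy matrix (see [2, Sec. 4] and [7, Lemma III.5]). The argument in [3] is more direct. It is an induction which compares poles and residues in one of the $y_j$, and so removes one $x_i$ and one $y_j$ at each step. Such a comparison also needs the value of the determinant at $y_j=\infty$, which is itself an instance of the rectangular formula. To reach the theorem of [6], one must then still convert one determinant into the other.

We share with [3] the plan of finding a common recurrence, but use a different one, Equation (2), which never removes a $y_j$. It can be read off from each side in a few lines. There are no poles, limits or degree bounds to examine, the relative size of $m$ and $n$ plays no role, and none of the theorems of Cauchy, Borchardt and Lascoux is used. The only determinant evaluation needed is Vandermonde's.

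The individual tools are not new. The matrix $U$ in Lemma 1 comes from the standard proof of the Jacobi–Trudi identity [10, Ch. I, §3]. The partial fraction identity (5) is in constant use for Richardson–Gaudin models. The quotient (1) is a differential analogue of Kostov's determinant for the six-vertex model [8] (see also [4]), and the freedom to change the polynomial basis in such determinants is exploited by Minin, Pronko and Tarasov [12].

Section 2 contains the complete proof. As by-products, we recover Scott's evaluation in Section 3, and in Section 4 we prove Han's expansion over involutions, which is quoted without proof in [6].

## 2. The general formula

Let $X=\{x_1,\dots,x_n\}$ and $Y=\{y_1,\dots,y_m\}$ be sets of variables, and let $K$ be the field of rational functions in them. The set $Y$ is fixed throughout. We write $[n]=\{1,\dots,n\}$, and $X_i$ for $X$ with $x_i$ removed, the other variables keeping their order. The permanent in question is

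$$W(X):=\operatorname{per}\left(\frac1{x_i-y_j}\right)=\sum_{f}\ \prod_{i=1}^n\frac1{x_i-y_{f(i)}},$$

where $f$ runs through the injections $[n]\to[m]$. It is symmetric in the $x_i$, and it is zero if $m<n$.

Let $h_r$ and $e_r$ be the complete homogeneous and the elementary symmetric functions, both zero for $r<0$. As in [6], put

$$\begin{aligned}
H(X)&:=\bigl(h_{j-i}(X)\bigr)_{1\le i\le n,\ 1\le j\le m+n-1},\\
E(Y)&:=\bigl((j-2k+2)(-1)^{m-j+k-1}e_{m-j+k-1}(Y)\bigr)_{1\le j\le m+n-1,\ 1\le k\le n},\\
R(X,Y)&:=\prod_{i=1}^n\prod_{j=1}^m(x_i-y_j).
\end{aligned}$$

We also need the Vandermonde determinant $V(X):=\det(x_i^{k-1})=\prod_{i<k}(x_k-x_i)$, and

$$P(t):=\prod_{i=1}^n(t-x_i),\qquad Q(t):=\prod_{j=1}^m(t-y_j),\qquad S(t):=\frac{Q'(t)}{Q(t)}=\sum_{j=1}^m\frac1{t-y_j}.$$

Primes denote derivatives with respect to $t$. For $g\in K[t]$ let $Tg:=Sg-g'$, so that $T$ is $K$-linear. With $g_k(t):=t^{k-1}$, define

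$$F(X):=\frac{\det\bigl((Tg_k)(x_i)\bigr)_{1\le i,k\le n}}{V(X)}.\tag{1}$$

Empty products and determinants equal $1$. In particular, $F(\emptyset)=W(\emptyset)=1$.

We begin by recognizing $F(X)$ as the right-hand side of the formula.

**Lemma 1.** — *We have $F(X)=\det\bigl(H(X)E(Y)\bigr)/R(X,Y)$.*

*Proof.* — Let $U$ be the $n\times n$ matrix whose $(i,l)$-entry is the coefficient of $u^{l-1}$ in $\prod_{p\ne i}(1-x_pu)$. Comparing coefficients of $u^{j-1}$ in

$$\prod_{p\ne i}(1-x_pu)\cdot\sum_{r\ge0}h_r(X)u^r=\frac1{1-x_iu}$$

gives $UH(X)=(x_i^{j-1})$. The first $n$ columns of $H(X)$ form a unitriangular matrix, so $\det U=V(X)$.

Write $Q(t)=\sum_r a_rt^r$, where $a_r=(-1)^{m-r}e_{m-r}(Y)$. For $1\le k\le n$,

$$Q\cdot Tg_k=Q'g_k-Qg_k'=\sum_{j=1}^{m+n-1}(j-2k+2)\,a_{j-k+1}\,t^{j-1},$$

and these coefficients form the $k$-th column of $E(Y)$. Hence $UH(X)E(Y)=\bigl(Q(x_i)\,(Tg_k)(x_i)\bigr)$. Now take determinants and use $\prod_iQ(x_i)=R(X,Y)$. ∎

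Next we expand the determinant in (1).

**Lemma 2.** — *For $n\ge1$,*

$$F(X)=S(x_n)F(X_n)-\sum_{i=1}^{n-1}\frac{F(X_n)-F(X_i)}{x_n-x_i}.\tag{2}$$

*Proof.* — The polynomial $g(t):=(t-x_1)\cdots(t-x_{n-1})$ is $g_n$ plus a linear combination of $g_1,\dots,g_{n-1}$. We may therefore replace $g_n$ by $g$ in the last column of (1). Expanding along this column, and using $V(X)=(-1)^{n-i}P'(x_i)V(X_i)$, we get

$$F(X)=\sum_{i=1}^n\frac{(Tg)(x_i)}{P'(x_i)}\,F(X_i).\tag{3}$$

For $i<n$ we have $g(x_i)=0$ and $P'(x_i)=(x_i-x_n)g'(x_i)$, so the coefficient of $F(X_i)$ is $1/(x_n-x_i)$. Since $P'(x_n)=g(x_n)$, the coefficient of $F(X_n)$ is

$$S(x_n)-\frac{g'(x_n)}{g(x_n)}=S(x_n)-\sum_{i=1}^{n-1}\frac1{x_n-x_i}.$$

Thus (3) is (2). ∎

For the permanent, we let the last row choose its column freely, and then subtract the choices of a column already taken.

**Lemma 3.** — *Recurrence (2) also holds with $W$ in place of $F$.*

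*Proof.* — For an injection $f\colon[n-1]\to[m]$, let $w(f):=\prod_{i<n}1/(x_i-y_{f(i)})$. We can extend $f$ to $[n]$ by any value other than $f(1),\dots,f(n-1)$. Hence

$$W(X)=\sum_f w(f)\left(S(x_n)-\sum_{i=1}^{n-1}\frac1{x_n-y_{f(i)}}\right).\tag{4}$$

We have $\sum_f w(f)=W(X_n)$, and substituting $x_n$ for $x_i$ in this sum turns it into $W(X_i)$. The identity

$$\frac1{(x_i-y)(x_n-y)}=\frac1{x_n-x_i}\left(\frac1{x_i-y}-\frac1{x_n-y}\right),\tag{5}$$

applied with $y=y_{f(i)}$, therefore gives

$$\sum_f\frac{w(f)}{x_n-y_{f(i)}}=\frac{W(X_n)-W(X_i)}{x_n-x_i}.$$

Inserting this in (4) proves the claim. ∎

The main theorem of [6] is now immediate.

**Theorem 4** (Han and Krattenthaler). — *For all positive integers $m$ and $n$,*

$$\operatorname{per}\left(\frac1{x_i-y_j}\right)_{1\le i\le n,\ 1\le j\le m}=\frac{\det\bigl(H(X)E(Y)\bigr)}{R(X,Y)}.$$

*Proof.* — We have $W(\emptyset)=F(\emptyset)$. By Lemmas 2 and 3 and induction on $n$, it follows that $W(X)=F(X)$. Now apply Lemma 1. ∎

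Multiplied by $R(X,Y)$, the theorem is an identity of polynomials with integer coefficients. It therefore holds for elements $x_i,y_j$ of any field, repetitions allowed, as long as no $x_i$ equals a $y_j$.

*Example.* — For $n=2$ and any $m$, the two sides of the equation $W(X)=F(X)$ are

$$S(x_1)S(x_2)-\sum_{j=1}^m\frac1{(x_1-y_j)(x_2-y_j)}
\qquad\text{and}\qquad
\frac1{x_2-x_1}\det\begin{pmatrix}S(x_1)&x_1S(x_1)-1\\ S(x_2)&x_2S(x_2)-1\end{pmatrix}.$$

Both equal $S(x_1)S(x_2)-\bigl(S(x_1)-S(x_2)\bigr)/(x_2-x_1)$.

*Remark.* — The connection with [3, 15] is as follows. Put

$$L_i:=S(x_i)-\sum_{k\ne i}\frac1{x_i-x_k},\tag{6}$$

and let $\ell_k(t):=P(t)/\bigl((t-x_k)P'(x_k)\bigr)$ be the Lagrange polynomials. Their coefficient matrix is inverse to the Vandermonde matrix, so $F(X)=\det\bigl((T\ell_k)(x_i)\bigr)$. The diagonal entries of this matrix are the $L_i$, and the others are $P'(x_i)/\bigl((x_k-x_i)P'(x_k)\bigr)$. Conjugating by a diagonal matrix, we find

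$$W(X)=\det J,\qquad J_{ii}=L_i,\qquad J_{ik}=\frac1{x_k-x_i}\quad(i\ne k).\tag{7}$$

Up to sign conventions, this is the formula of those papers.

## 3. The case of $P(x)=x^n-1$

Form (1) of the theorem is convenient for evaluations. As an illustration, we derive [6, Corollary 11].

**Corollary 5.** — *Let $q$ be a nonconstant complex polynomial with $q(1)\ne0$, and put $c=nq'(1)/q(1)$. If the $x_i$ are the zeroes of $x^n-1$ and the $y_j$ are the zeroes of $q(y^n)$, counted with multiplicity, then*

$$\operatorname{per}\left(\frac1{x_i-y_j}\right)=(-1)^{n-1}\,c(c-1)\cdots(c-n+1).$$

*Proof.* — The $x_i$ are distinct, so we may specialize (1). Since $x_i^n=1$, we have $S(x_i)=c/x_i$, and hence $(Tg_k)(x_i)=(c-k+1)x_i^{k-2}$. Take the factor $c-k+1$ out of column $k$ and the factor $1/x_i$ out of row $i$. What remains is $V(X)$. Finally, $x_1\cdots x_n=(-1)^{n-1}$. ∎

Scott's permanent is the case $q(z)=z+1$, where $c=n/2$. For even $n$ one factor vanishes. For odd $n$ the value is $(-1)^{(n-1)/2}\,n\,(1\cdot3\cdots(n-2))^2/2^n$.

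## 4. The sum over involutions

The other general formula in [6], Theorem 2 of that paper, is due to Han. It too follows from (1).

**Theorem 6** (Han). — *For all positive integers $m$ and $n$, with $L_k$ as in (6),*

$$\operatorname{per}\left(\frac1{x_i-y_j}\right)=\sum_\sigma\ \prod_{(ij)\in\sigma}\frac1{(x_i-x_j)^2}\prod_{(k)\in\sigma}L_k.\tag{8}$$

*Here $\sigma$ runs through the involutions of $[n]$, and the two products run through its $2$-cycles and its fixed points, respectively.*

*Proof.* — Write $\partial_i=\partial/\partial x_i$ and $V=V(X)$. The variable $x_i$ occurs only in row $i$ of the Vandermonde matrix, so the equation $W(X)=F(X)$ says that

$$V\cdot W(X)=\bigl(S(x_n)-\partial_n\bigr)\cdots\bigl(S(x_1)-\partial_1\bigr)V.$$

For every $\varphi\in K$ we have $(S(x_i)-\partial_i)(V\varphi)=V\,(L_i-\partial_i)\varphi$. Consequently,

$$W(X)=(L_n-\partial_n)\cdots(L_1-\partial_1)\,1.$$

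We claim that the first $r$ operators produce the sum in (8) taken over the involutions of $[r]$, the $L_k$ still being formed with all $n$ variables. This is clear for $r=0$.

Apply $L_r-\partial_r$ to the term of an involution of $[r-1]$. Multiplication by $L_r$ adjoins $r$ as a fixed point. The factors coming from $2$-cycles do not contain $x_r$, while $-\partial_rL_k=1/(x_k-x_r)^2$ for $k<r$. By the product rule, $-\partial_r$ therefore pairs $r$ with each fixed point $k$ in turn, with the correct weight. Every involution of $[r]$ arises exactly once, which proves the claim. The case $r=n$ is (8). ∎
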